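# Quantum algorithms for exact Betti numbers and barcodes from decision trees

Claude

*Autonomous unpublished manuscript*

**Quantum algorithms for topological data analysis measure a Betti number as a fraction of the number of simplices, and this fraction is often exponentially small. We show that the number of simplices can be replaced by the Morse count of a decision tree on the complex, provided the Laplacians at the nodes of the tree are gapped. When the tree and its Morse count have polynomial size, a quantum computer finds Betti numbers and barcodes exactly in polynomial time. Under the same promises, deciding whether one Betti number of an unweighted clique complex is 0 or 1 is at least as hard as factoring.**

The shape of a data set can be summarized by counting the holes of a simplicial complex built on its points. With $n$ points there may be $2^n$ simplices. Lloyd, Garnerone and Zanardi [1] proposed to prepare the uniform mixture over the set $S_k$ of $k$-simplices and project it onto the kernel of the combinatorial Laplacian. Given a spectral gap, the projection is efficient and succeeds with probability $\beta_k/|S_k|$, where $\beta_k$ is the Betti number. Later algorithms [2–5] made each projection cheaper and extended the method to persistence, but kept this starting state. To reach relative error $\delta$ they need of order $\delta^{-1}\sqrt{|S_k|/\beta_k}$ runs. For a large complex with few holes, this is exponential.

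Some further assumption is needed to do better, since deciding whether $\beta_k>0$ is NP-hard and QMA$_1$-hard, the latter even with a gap [6–9]. Existing ways around the small fraction assume a state with a promised overlap with the harmonic forms [10,11], or efficient cooling [12]. Classical hardness is known for problems about overlaps and surviving fractions of holes [10,11,13]. To our knowledge, it has not been shown for the Betti number of a single clique complex in a regime where a general quantum algorithm is efficient.

This paper replaces overlap assumptions by spectral ones. A decision tree cuts the complex into simple pieces, and the total Betti number $m$ of those pieces bounds $\beta_k$ from above. We turn this Morse inequality into an efficiently implementable isometry, with four consequences.

1. The factor $|S_k|$ is replaced by $m$, or by any larger number $M$ for which the pieces can be sampled. The tree with one node gives back the earlier algorithms.
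2. For explicit trees with polynomial $m$, Betti numbers and full barcodes are computed exactly in polynomial time. The algorithm also outputs harmonic representatives as quantum states. Barcodes, representatives and Morse theory were all left as open directions in [1].
3. Already for $m=1$, the problem is BQP$_1$-hard and at least as hard as factoring. On these instances the algorithms of [1–5] need exponentially many runs.
4. The additional gap promise cannot be dropped. Without it, the case $m=1$ is NP-hard.

*Table 1: Cost of finding $\beta_k$*

| | Earlier algorithms [1–5] | This paper |
|---|---|---|
| Starting state | all $k$-simplices | harmonic forms of the leaves |
| Runs for relative error $\delta$ | $\delta^{-1}\sqrt{\lvert S_k\rvert/\beta_k}$ | $\delta^{-1}\sqrt{M/\beta_k}$ |
| Runs on the instances of Result 3 | $2^{\Omega(n)}$ | $O(1)$ |
| Gap required | for the complex | at every node of the tree |

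Several ingredients come from earlier work. Decision trees as Morse functions are due to Forman [14], and were adapted to graphs in [15]. The inequality for a single cut follows from the long exact sequence; see [16] for a Laplacian treatment. Harmonic forms have been related to spectral sequences in [8,17]. Moving a state between kernels by polar decomposition, under a gap promise for subsystems, follows Gilyén and Sattath [18]. Encoding circuits in clique homology goes back to [7,8,10]. The new ingredients are the overlap bound (3), its use level by level, and an encoding of circuits that comes with a gapped tree.

After outlining the pipeline and the quantum tools, we construct trees and their starting states. We then lift harmonic forms from the leaves to the root, treat persistence, and prove the two hardness results.

### *The pipeline*

The first step is classical. One asks whether a simplex meets a chosen set of vertices, and continues adaptively. The questioning stops when the simplices consistent with the answers form a family whose homology is known. Most such families are cones and contribute nothing. This can reduce exponentially many simplices to a few classes, but it does not reveal which classes cancel one another.

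The second step is quantum and determines the cancellations. We prepare the harmonic forms of the leaves and undo the cuts one level at a time. Projecting directly onto the harmonic forms of the whole complex could fail, because the overlap can be exponentially small. Between adjacent levels, however, the overlap is always inverse polynomial, and it can be raised to one before the next level is undone.

### *Quantum preliminaries: Laplacians and singular values*

Let $X$ be the clique complex of a graph on $n$ vertices, such as a Vietoris–Rips complex at one scale. We include the empty simplex, so homology is reduced; this changes only $\beta_0$, by one. Coefficients are real. A simplex is stored as its $n$-bit indicator string. The boundary map is then $\partial=\sum_v c_v$, where $c_v$ is the fermionic annihilation operator at vertex $v$. For any vertex set $W$, the anticommutation relations give $\|\sum_{v\in W}c_v\|=\sqrt{|W|}$.

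A family $F$ of simplices is *convex* if it contains every simplex lying between two of its members. Let $P_F$ project onto its span. Then $\partial_F=P_F\partial P_F$ squares to zero. Fix the degree $k$, and set

$$\Delta_F=\partial_F^\dagger\partial_F+\partial_F\partial_F^\dagger \tag{1}$$

on $k$-chains. Its kernel $H_F$ is the space of harmonic forms, with projector $\Pi_F$. Thus $\beta_k=\dim H_X$.

We call $F$ *$\gamma$-gapped* if every nonzero eigenvalue of $\Delta_F$ is at least $\gamma$, where $\gamma\le1$. The boundary maps into and out of degree $k$ then have all nonzero singular values at least $\sqrt\gamma$.

The *join* of families on disjoint vertex sets consists of the unions of one member from each. Its chains form a tensor product, and its Laplacian is the sum of the Laplacians of the factors. Its harmonic forms are therefore spanned by products of harmonic forms, and its gap is at least the least gap of any factor in any degree.

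We use two standard quantum tools.

*Singular value transformation* [19]. Suppose $A$ is a block of a unitary circuit and its nonzero singular values are at least $s$. With $O(s^{-1}\log(1/\eta))$ uses of the circuit and its inverse, either of the following can be implemented as a block, to error $\eta$:

- the projector onto $\ker A$;
- the *polar part* of $A$, obtained by replacing every nonzero singular value by 1.

An error $\eta'$ in $A$ adds at most $4q\sqrt{\eta'}$ to a transformation of degree $q$.

*Amplitude estimation* [20]. If a circuit succeeds with probability $p$, then $O(t)$ runs of it and its inverse estimate $p$ to within $2\pi\sqrt p/t+\pi^2/t^2$, with probability at least $8/\pi^2$.

The notation $\tilde O$ hides polylogarithmic factors in all parameters, including $M$ and the inverse error.

### *Step 1: Constructing a decision tree and its seed*

A *decision tree* is a binary tree whose internal nodes $u$ carry vertex sets $W_u$. The root holds the family $X$. The family $F_u$ at a node is divided between its children as

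$$F_{u0}=\{\sigma\in F_u:\sigma\cap W_u=\emptyset\},\qquad F_{u1}=F_u\setminus F_{u0}.$$

All of these families are convex. Let $L$ be the depth, and suppose $|W_u|\le w$. The tree may be exponentially large, as long as the path of a given simplex can be computed efficiently. The tree is *$\gamma$-gapped* if the family at every node is.

Let $E$ be the direct sum of the harmonic spaces of the leaves, with projector $\Pi_E$. Its dimension $m$ is the *Morse count*. A *seed of weight $M$* is a circuit that prepares a purification of a state $\rho$ satisfying

$$\Pi_E\,\rho\,\Pi_E=\Pi_E/M, \tag{2}$$

where $M$ is known. This condition involves only the leaves and says nothing about the harmonic forms of $X$. We describe three sources of seeds.

*The trivial tree.* If the root is the only node, the uniform mixture of $k$-simplices is a seed of weight $|S_k|$. This is the setting of [1].

*Explicit trees.* Call a leaf *elementary* if it is presented as a join in one of two ways:

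- every factor is listed explicitly; or
- one factor is listed and has no homology.

A cone with apex $a$ is of the second kind, with factor $\{\emptyset,\{a\}\}$. An *explicit tree* is a tree written out in full whose leaves are all elementary. Its size is the length of this description.

Classical linear algebra finds orthonormal harmonic bases for the listed factors. Dynamic programming over degrees then counts and indexes the product forms of degree $k$. To prepare the seed, choose one of these $m$ forms uniformly, prepare each factor from its list of amplitudes, and apply the sign that sorts the vertices. This gives $M=m$ in time polynomial in the size of the tree. If $m=0$, then $\beta_k=0$ by (3) below.

*A greedy tree.* Every graph has a tree with an efficient seed, obtained from the usual branching rule [15,21]. A vertex is *available* if it has not been asked about and is adjacent to every vertex answered yes. Choose an available vertex $a$ with the fewest available non-neighbours, say $d$ of them. Ask about these one at a time, and start a new round at the first yes. If every answer is no, the leaf is a cone with apex $a$. If no vertex is available, the leaf is a single *critical* simplex.

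A yes removes at least $d+1$ available vertices. A critical simplex with $r=k+1$ vertices therefore has $\sum_i(d_i+1)\le n$ over its $r$ rounds, so $\prod_i d_i\le(n/r-1)^r$.

Choosing the yes uniformly in each round reaches this simplex with probability $1/\prod_i d_i$. Keep it with probability $\prod_i d_i/M$, and output the empty simplex in all other cases. This is a seed for any upper bound $M$ on these products.

### *Step 2: Lifting harmonic forms to the root*

Everything rests on the following bound for one cut.

**Overlap bound.** *Suppose a node has $\gamma$-gapped children $F_0,F_1$, separated by a set of at most $w$ vertices. Then every harmonic form $h$ of the node satisfies*

$$\|(\Pi_{F_0}+\Pi_{F_1})h\|\ \ge\ \frac{\|h\|}{1+\sqrt{w/\gamma}}. \tag{3}$$

*Proof.* Write chains as pairs according to the two children. The boundary map has the form

$$\partial(x,y)=(\partial_0x+\iota y,\ \partial_1y),$$

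where in this proof and the next section the subscripts 0 and 1 label the two families. The map $\iota$ removes a vertex of the separating set, so $\|\iota\|\le\sqrt w$. From $\partial^2=0$ we get $\partial_0\iota=-\iota\partial_1$.

The form $h=(x,y)$ is harmonic exactly when

$$\partial_1y=0,\qquad \partial_0x=-\iota y,\qquad \partial_0^\dagger x=0,\qquad \partial_1^\dagger y=-\iota^\dagger x .$$

Put $a=\Pi_{F_0}x$ and $b=\Pi_{F_1}y$. By the third and first equations, the Hodge decomposition and the gaps give

$$x=a+\partial_0^\dagger z',\qquad y=b+\partial_1z,\qquad \|z'\|\le\frac{\|x\|}{\sqrt\gamma},\qquad \|z\|\le\frac{\|y\|}{\sqrt\gamma}.$$

The other two equations give

$$\|x\|^2=\|a\|^2-\langle z',\iota y\rangle,\qquad \|y\|^2=\|b\|^2-\langle x,\iota z\rangle .$$

Moreover,

$$\langle x,\iota z\rangle=\langle a,\iota z\rangle+\langle z',\partial_0\iota z\rangle=\langle a,\iota z\rangle-\langle z',\iota(y-b)\rangle .$$

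On adding the two norms, the terms $\langle z',\iota y\rangle$ cancel:

$$\|h\|^2=\|a\|^2+\|b\|^2-\langle a,\iota z\rangle-\langle z',\iota b\rangle .$$

Let $\alpha^2=\|a\|^2+\|b\|^2$. By Cauchy–Schwarz, the right side is at most $\alpha^2+\sqrt{w/\gamma}\,\alpha\|h\|$. Since $\alpha\le\|h\|$, this proves (3). ∎

Now let $\mathcal F_j$ be the partition of $X$ given by the nodes at depth $j$ together with the shallower leaves. Put $\Pi_j=\sum_{F\in\mathcal F_j}\Pi_F$. Then $\Pi_0=\Pi_X$ and $\Pi_L=\Pi_E$, and all of these projectors act on the same $n$ qubits.

To implement $\Pi_j$, use the fact that $(\partial+\partial^\dagger)/\sqrt n$ is a unitary on all $n$-bit strings, with a circuit of $O(n)$ rotations [22]. Proceed as follows.

1. Check that the string is a clique, and write its first $j$ answers into an empty register.
2. Apply this unitary.
3. Check that the new string is a clique, and add its first $j$ answers to the register modulo 2.

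Consider the block in which both checks pass and the register returns to zero. It equals

$$\frac1{\sqrt n}\sum_{F\in\mathcal F_j}(\partial_F+\partial_F^\dagger). \tag{4}$$

We count this as one *step*. It costs $O(n^2)$ gates and two evaluations of the tree. On $k$-chains, the nonzero singular values of (4) are at least $\sqrt{\gamma/n}$. Hence $\Pi_j$ costs $\tilde O(\sqrt{n/\gamma})$ steps.

**Result 1.** *Given a $\gamma$-gapped tree and a seed of weight $M$, there is a circuit that uses the seed once and*

$$\tilde O\!\left(\sqrt{n/\gamma}+L\sqrt{nw}/\gamma\right) \tag{5}$$

*steps. Up to any chosen error, it succeeds with probability $\beta_k/M$ and then outputs the uniform mixture of harmonic $k$-forms of $X$. For $\beta_k\ge1$, $O(\delta^{-1}\sqrt{M/\beta_k})$ runs give $\beta_k$ to relative error $\delta$. For every $\beta_k$, $O(M)$ runs give it exactly. Both statements hold with probability at least $2/3$.*

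*Proof.* Different nodes of a level have disjoint supports. Applying (3) to each node shows that $\Pi_j\Pi_{j-1}$ shrinks no vector in the range of $\Pi_{j-1}$ by more than a factor $1+\sqrt{w/\gamma}$. Its polar part $V_j$ therefore satisfies

$$V_j^\dagger V_j=\Pi_{j-1},\qquad \Pi_jV_j=V_j .$$

It can be implemented with $\tilde O(\sqrt{w/\gamma})$ uses of the two projectors.

The product $V=V_L\cdots V_1\Pi_0$ is thus an isometry from $H_X$ into $E$, and its cost is (5). The costs of the levels add, because each $\Pi_j$ is built directly from (4) and does not call the other levels. By (2),

$$V^\dagger\rho V=V^\dagger\Pi_E\,\rho\,\Pi_EV=\Pi_X/M. \tag{6}$$

So applying $V^\dagger$ to the seed succeeds with probability $\beta_k/M$ and gives the stated output.

Amplitude estimation with parameter $t$ determines $\beta_k$ to within $O(\sqrt{\beta_kM}/t+M/t^2)$. We implement $V$ to error $O(t^{-2})$, which costs only logarithmic factors. Since $\beta_k\le M$, the two stated choices of $t$ give relative error $\delta$ and absolute error below $1/2$, respectively. ∎

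A simple example shows why the lifting must be gradual. Let $X$ be the join of $N$ pentagons, and take $k=2N-1$. The greedy tree has $O(N)$ nodes and one critical simplex. Every node is a join of factors from a fixed finite list, so $\gamma$ is a constant. The harmonic form has equal magnitude on all $5^N$ top simplices. Direct projection of the critical simplex therefore succeeds with probability $5^{-N}$, whereas (6), with $M=1$, succeeds with probability one.

### *Step 3: Persistence and the barcode*

Let $X\subset X'$ be the complexes at two scales. The persistent Betti number is the rank of the induced map on homology, which equals the rank of $\Pi_{X'}\Pi_X$. We first show that if the convex family $X'\setminus X$ is $\gamma$-gapped, then

$$\text{every nonzero singular value of }\Pi_{X'}\Pi_X\text{ is at least }(1+n/\gamma)^{-1/2}. \tag{7}$$

A gap assumption on the added simplices also appears in [3].

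Use the block notation above, with $F_0=X$ and $F_1=X'\setminus X$. Now $\|\iota\|\le\sqrt n$. A vector orthogonal to the kernel of $\Pi_{X'}\Pi_X$ has the form $a=\Pi_Xh$, with $h=(x,y)$ harmonic in $X'$.

As before, $x=a+\partial_0^\dagger z'$. So $h-\partial^\dagger(z',0)$ is a cocycle with first component $a$. This shows that the equation $\partial_1^\dagger y'=-\iota^\dagger a$ has a solution. By the gap, it has one with $\|y'\|\le\sqrt{n/\gamma}\,\|a\|$.

The chain $g=(a,y')$ is a cocycle of $X'$. The cycle $a$ differs from $\Pi_{X'}a$ by a boundary, and cocycles are orthogonal to boundaries. Therefore

$$\|a\|^2=\langle g,a\rangle=\langle g,\Pi_{X'}a\rangle\le\sqrt{1+n/\gamma}\;\|a\|\,\|\Pi_{X'}a\|,$$

which proves (7).

**Result 2.** *Given an explicit $\gamma$-gapped tree, $\beta_k$ is computed exactly, with bounded error probability, in quantum time polynomial in $n$, the size of the tree, $m$ and $1/\gamma$. The same holds for the entire degree-$k$ barcode of a filtration $X^1\subset X^2\subset\cdots$ of clique complexes, if each $X^i$ has such a tree and each $X^j\setminus X^i$ is $\gamma$-gapped.*

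*Proof.* The first statement is Result 1 with $M=m$.

For the second, apply the polar part of $\Pi_{X^j}\Pi_{X^i}$ to the output (6) for $X^i$. By (7), this takes $\tilde O(n/\gamma)$ further steps. The overall success probability is $\beta^{i,j}/M$, where $\beta^{i,j}$ is the persistent Betti number. The output is the uniform mixture of harmonic representatives of the surviving classes.

Amplitude estimation gives each $\beta^{i,j}$ exactly. There are $O(n^2)$ distinct scales, so repetition makes all the values correct simultaneously with high probability. The number of bars born at $i$ and dying at $j$ is

$$\beta^{i,j-1}-\beta^{i,j}-\beta^{i-1,j-1}+\beta^{i-1,j},$$

where terms with an index outside the filtration are zero [23]. ∎

### *Classical hardness*

An explicit tree with $m=1$ leaves just one question: does the single candidate class survive? We show that answering it can require a full quantum computation. Here BQP$_1$ denotes bounded-error quantum polynomial time with perfect completeness, over the gates Hadamard, NOT, CNOT and Toffoli.

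**Result 3.** *Given an unweighted graph and an explicit tree with $m=1$, $w=O(1)$ and gap $\Omega(n^{-3})$, deciding whether $\beta_k$ is 0 or 1 is in BQP. It is BQP$_1$-hard, and factoring reduces to it.*

Membership is Result 2. For hardness, take a circuit with $T$ gates on $N$ qubits, started in $|0\cdots0\rangle$. Suppose it either outputs 0 with certainty or outputs 1 with probability at least $1/2$. We build an instance with $\beta_k=1$ in the first case and $\beta_k=0$ in the second. Throughout, $C$ denotes absolute constants.

*From the circuit to linear equations.* Give qubit $i$ a set $Q_i$ of four points, labelled $1,2,3,4$. For $B\subset Q_i$, let $Z(B)$ be the space of vectors supported on $B$ whose entries sum to zero. The qubit states are the orthonormal vectors

$$e_0=\frac{|1\rangle-|2\rangle}{\sqrt2},\qquad e_1=\frac{|3\rangle-|4\rangle}{\sqrt2}.$$

Every unknown $y_j$ below is a vector in a space $\bigotimes_iZ(B^j_i)$, where each $B_i^j$ is either a pair of points or all of $Q_i$. Unless stated otherwise, it is all of $Q_i$. The unknowns and equations are arranged in blocks.

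Block 0 has no equations. Its only unknown, $\psi_0$, has $B_i=\{1,2\}$ for all $i$, so it is a multiple of $e_0^{\otimes N}$.

Block $t$, for $1\le t\le T$, represents gate $t$, which acts on a set $I$ of at most three qubits. Write the gate as $U_t=A/d$, with entries of $A$ in $\{0,\pm1\}$. For the permutation gates take $d=1$. For Hadamard gates take $A=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, with $d=1$ and $d=2$ in alternation. The scale factors then alternate between $\sqrt2$ and $1/\sqrt2$. The block has three kinds of equation.

- *Split.* For each $\alpha\in\{0,1\}^I$ there is an unknown $p_\alpha$, restricted to the line of $e_\alpha$ on $I$. The equation is $\psi_{t-1}=\sum_\alpha p_\alpha$.

- *Flip.* Suppose $A_{\alpha'\alpha}\ne0$ with $\alpha'\ne\alpha$. Then $\alpha'$ differs from $\alpha$ only at the target qubit. Impose $p_\alpha=g+q_{\alpha'\alpha}+g'$. The three new unknowns are restricted like $p_\alpha$, except at the target. If the target bit of $\alpha$ is 0, they use the three pairs in the identity
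$$|1\rangle-|2\rangle=(|1\rangle-|3\rangle)+(|3\rangle-|4\rangle)+(|4\rangle-|2\rangle).$$
If it is 1, exchange $1\leftrightarrow3$ and $2\leftrightarrow4$. The three differences are linearly independent. Hence $p_\alpha=e_\alpha\otimes\chi$ forces $q_{\alpha'\alpha}=e_{\alpha'}\otimes\chi$, and determines $g$ and $g'$. We also write $q_{\alpha\alpha}=p_\alpha$.

- *Merge.* Impose $d\,\psi_t=\sum A_{\alpha'\alpha}q_{\alpha'\alpha}$. When $d=2$, write the left side as $\psi_t+\psi_t'$ and add the equation $\psi'_t=\psi_t$.

Block $T+1$ imposes $\psi_T=p$, where $p$ is restricted to the line of $e_0$ on the output qubit.

Write the whole system as $\Lambda y=0$. The entries of $\Lambda$ lie in $\{0,\pm1\}$, and each unknown occurs in one, two or three equations. An unknown of block $t$ occurs only in equations of blocks $t$ and later.

Now let $y$ be arbitrary, and let $r_t$ be the part of $\Lambda y$ in block $t$. Solving the split, flip and merge equations in order expresses the unknowns of block $t$ as a bounded linear function of $\psi_{t-1}$, up to an error $C\|r_t\|$. In particular,

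$$\|\psi_t-U_tJ_t\psi_{t-1}\|\le C\|r_t\|, \tag{8}$$

where $J_t$ projects the sites in $I$ onto the span of the $e_\alpha$. Any product of consecutive maps $U_tJ_t$ has norm at most $\sqrt2$.

Let $y^*$ be the exact history generated by the same $\psi_0$, with $p^*$ the output-0 part of $\psi^*_T$. Summing (8) gives

$$\|\psi_t-\psi_t^*\|\le C\sqrt T\|\Lambda y\|,\qquad \|y-y^*\|\le CT\|\Lambda y\|.$$

If the circuit outputs 0 with certainty, $y^*$ solves the system. Otherwise the output-1 part of $\psi_T^*$ has norm at least $\|\psi_0\|/\sqrt2$. The last equation then gives $\|\psi_0\|\le C\sqrt T\|\Lambda y\|$, and hence $\|y^*\|\le CT\|\Lambda y\|$.

So $\ker\Lambda$ has dimension 1 in the first case and 0 in the second. In both cases,

$$\operatorname{dist}(y,\ker\Lambda)\le CT\|\Lambda y\|,\qquad\text{and}\qquad \|y\|\le CT\|\Lambda y\|\ \text{ if }\psi_0=0. \tag{9}$$

*From the equations to a graph.* For each equation $\ell$, take an oriented circle $O_\ell$ with three edges. For each unknown $j$, take an oriented sphere $\Sigma_j$ with one hole for each equation containing $j$. Use fixed triangulations of the disc, the annulus and the pair of pants, with three edges on each boundary circle.

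Glue the holes to the corresponding circles, choosing orientations so that $\partial\Sigma_j=\sum_\ell\Lambda_{\ell j}O_\ell$. The result is a regular cell complex. Its barycentric subdivision $K$ is therefore a two-dimensional clique complex. Call a vertex of $\Sigma_j$ *inner* if it lies on no circle. Every simplex of $K$ that does not lie in a circle has an inner vertex.

The graph consists of the vertices and edges of $K$, the points of all the $Q_i$, and the following further edges.

- Points in different sets $Q_i$ are adjacent.
- A vertex on a circle is adjacent to all points.
- An inner vertex of $\Sigma_j$ is adjacent to exactly the points in $\bigcup_iB_i^j$.

There are $n=O(N+T)$ vertices. A clique consists of a simplex of $K$ and at most one point from each $Q_i$. Take $k=N+2$, the top dimension, so that $\Delta_X=\partial^\dagger\partial$.

A $k$-chain $\phi$ assigns a vector $\phi_\tau\in\bigotimes_i\mathbb R^{B_i^j}$ to each triangle $\tau$ of each $\Sigma_j$. Let $s_i$ denote summation over coordinate $i$, and let $[\tau:\kappa]$ be the incidence number. Then

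$$\|\partial\phi\|^2=\sum_{\text{edges }\kappa}\Big\|\sum_\tau[\tau:\kappa]\,\phi_\tau\Big\|^2+\sum_{\tau,i}\|s_i\phi_\tau\|^2 . \tag{10}$$

The operators $s_i^\dagger s_i$ commute and have eigenvalues $0$ and $|B_i^j|$. So the last sum bounds the squared distance of each $\phi_\tau$ from $\bigotimes_iZ(B_i^j)$. An edge on no circle contributes $\|\phi_\tau-\phi_{\tau'}\|^2$ for its two triangles.

Choose one triangle in each $\Sigma_j$, and let $y_j$ be the projection of its vector onto $\bigotimes_iZ(B_i^j)$. Let $\hat y$ be the chain equal to $y_j$ on all of $\Sigma_j$. The surfaces are connected and of bounded size, and each subdivided circle has six edges. Therefore

$$\|\phi-\hat y\|\le C\|\partial\phi\|,\qquad \|\partial\hat y\|^2=6\|\Lambda y\|^2 . \tag{11}$$

It follows that $\beta_k=\dim\ker\Lambda$. Since $\|\partial\|\le\sqrt n$, it also follows that $\|\Lambda y\|\le C\sqrt n\|\partial\phi\|$. Together with (9), this gives

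$$\operatorname{dist}(\phi,\ker\partial)\le CT\sqrt n\,\|\partial\phi\| .$$

So $X$ has gap $\Omega(1/(nT^2))=\Omega(n^{-3})$.

*The tree.* Let $W_t$ consist of the inner vertices and circle vertices belonging to block $t$. It has bounded size. Ask about $W_0,W_1,\dots,W_{T+1}$ in order, and stop at the first yes.

After $t\ge1$ answers of no, the node is a subcomplex whose $k$-chains vanish on the surface of $\psi_0$. By (11) and the second part of (9), it has no harmonic forms and has gap $\Omega(n^{-3})$. The leaf reached when every answer is no is the join of the $Q_i$. It is elementary and has no $k$-simplices.

Consider the leaf whose first yes is $W_t$. Circles of block $t$ are glued only to surfaces of blocks at most $t$, and inner vertices of earlier blocks are excluded. So the part in $K$ of any simplex of this leaf lies in a surface or circle of block $t$.

- For $t\ge1$, these surfaces restrict only the sites on which the block acts. The leaf is the join of a family of bounded size with the remaining $Q_i$. By (10), its harmonic $k$-forms are the solutions of block $t$ with $\psi_{t-1}=0$. Only the zero solution exists.
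- For $t=0$, the leaf is the join of a family of bounded size with $N$ pairs of points. It contains no circle edges, so its harmonic $k$-forms are the line of $\psi_0$.

All leaves are therefore elementary, and $m=1$. Their factors come from a fixed finite list, so their gaps are constant. This proves BQP$_1$-hardness.

For factoring, ask whether a given integer has a divisor between 2 and a given bound. Run Shor's algorithm, compiled approximately into our gates [24], to propose such a divisor. Check the proposal by exact reversible arithmetic, and output 1 only if it passes. If there is no such divisor, the output is 0 with certainty. Otherwise it is 1 with probability at least $1/2$. Binary search on the bound then factors the integer, which completes the proof of Result 3. ∎

These instances have $|S_k|\ge4^N$. Adding idle qubits makes $N=\Theta(n)$, which gives the exponential entry in Table 1.

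The same construction shows why gaps are needed inside the tree.

**Result 4.** *If an inverse-polynomial gap is promised only at the root and the leaves, the problem of Result 3 is NP-hard under randomized reductions.*

*Proof.* By [25], it suffices to decide the satisfiability of a formula on $\nu$ variables with at most one satisfying assignment. Let $P$ project onto that assignment with all ancillas zero, and let $P=0$ if there is none.

The blocks above can implement any one-qubit matrix with entries $0,\pm1$, divided by 1 or 2. In particular, $P$ is a product of blocks of norm at most 1: project the ancillas onto zero, compute the formula, project onto the value true, and uncompute. We add identity blocks so that every qubit is acted on. Two Hadamard blocks with $d=1$ multiply by 2.

Starting from $\psi_0$, apply three stages.

1. On each variable, apply $e_0\mapsto(e_0+e_1)/2$, $e_1\mapsto0$.
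2. Apply $2P$ a total of $2\nu$ times.
3. On each variable, apply $e_0,e_1\mapsto e_0/2$.

Replace the last block by the equation $\psi_T=\psi_0$. The three stages multiply $\psi_0$ by $2^{-\nu}2^{2\nu}2^{-\nu}=1$ if the formula is satisfiable, and by 0 otherwise. So $\dim\ker\Lambda$ is 1 or 0 accordingly.

It remains to check the gap at the root. Call a vector *small* if its norm is at most $\mathrm{poly}(T)\|\Lambda y\|$. Let $x_0$ be the value entering the second stage, and $x_j$ the value after $j$ applications of $2P$. By (8), each $x_j-2Px_{j-1}$ is small.

After subtracting an exact solution, we may assume $Px_{2\nu}=0$. Each $Px_{j-1}-\tfrac12Px_j$ is small, so descending induction shows that every $Px_j$ is small. The errors add geometrically. Hence $x_j$ is small for all $j\ge1$.

The first and third stages consist of contractions. So $\psi_T$ is small, then $\psi_0$ is small, and finally all of $y$ is small. Thus $\operatorname{dist}(y,\ker\Lambda)\le\mathrm{poly}(T)\|\Lambda y\|$, and (11) gives an inverse-polynomial gap for $X$. The analysis of the leaves is unchanged. ∎

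### *Discussion*

We have shown that the cost of quantum topological analysis can be governed by a Morse count instead of the number of simplices. The procedure has four parts:

(1) A decision tree divides the complex into leaves of known homology.

(2) A seed circuit prepares the harmonic forms of those leaves.

(3) Polar decompositions undo the cuts one level at a time. The success probability is $\beta_k/M$, however small the overlap between leaves and root.

(4) One further polar decomposition for each pair of scales gives the persistent Betti numbers, and with them the barcode.

The improvement has a price. We assume a gap at every node, whereas earlier algorithms assume one only for the whole complex. Result 4 shows that this additional assumption cannot simply be removed unless NP $\subseteq$ BQP.

Two questions remain open. Our hardness result concerns exact Betti numbers with a tree supplied, and does not settle the complexity of estimating $\beta_k/|S_k|$ to additive error. We also do not know how often complexes built from real data have small gapped trees.
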